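\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}
\newtheorem{defn}{\sc Definition}
\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}{\sc Lemma}
\newtheorem{corollary}{\sc Corollary}
\newtheorem{proposition}{\sc Proposition}
\allowdisplaybreaks

\title{\bf Firm-Optimal Information in Oligopoly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study price competition among $n$ firms when a designer controls what the consumer learns about her valuations. Armstrong and Zhou (2022) found the signal that is best for the firms in a duopoly. For any number of firms, we give a closed-form ceiling on profit in symmetric pure-strategy equilibrium. We construct signals that reach it for every $n$ under uniform, logit and many other valuation distributions, and for every log-concave distribution when $n\geq1000$.
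\end{abstract}

\section{Introduction}

Consumers often rely on a platform or an adviser to learn which product suits them. What they are told determines both how well they are matched and how hard the sellers compete. A platform that earns a share of revenue would like good matches and soft competition. We ask how much profit it can generate through information alone.

Our starting point is Armstrong and Zhou (2022), who answer this question for two firms. Let $\delta$ be the \emph{gain from variety}: the expected value of the best product, less that of a random one. Their result is that, under log-concavity, the highest industry profit in a pure-strategy equilibrium is $2\delta/(1-\ln2)$. Their method relies on the fact that a duopoly consumer is described by one number, the expected difference between her two valuations. With more firms her posterior is multidimensional, and they turn to particular signals and to large markets. To our knowledge, the optimum has remained unknown for every $n\geq3$, even with uniform valuations.

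We show that with $n$ firms, the highest profit in a symmetric pure-strategy equilibrium is
\begin{equation}\label{pstar}
p^*=\frac{n\,\delta}{n-1-\ln n}.
\end{equation}
No signal does better, whatever the distribution of valuations. The value is attained for every $n$ if the density is concave, or is log-concave and nondecreasing, or is that of the logit model. It is attained for every log-concave density if $n\geq1000$. For the log-concave densities not covered by Theorem \ref{main}, such as the normal with $3\leq n\leq999$, we prove only the upper bound.

The effect of information is large. With ten firms and valuations uniform on $[0,1]$, the price is $0.10$ under full information and $0.61$ under the optimal signal. In both cases the consumer buys the product that is best for her. The optimal signal names this product, and gives a noisy report of how far each rival falls short of it.

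Part of our construction parallels Mensch and Malik (2023), who study revealed preference for information costs. They work with \emph{reallocations of posterior means}, a term we adopt. These move posterior means between problems with different priors, respecting each problem's mean-preserving contraction constraint and keeping the average distribution fixed. Anything that depends only on that average is unchanged. In their paper this is the unknown cost of information. Here it is the demand that a firm gains by cutting its price. A convex price function, in the sense of Dworczak and Martini (2019), tells us what the average distribution of shortfalls must be. We then reallocate it between consumers whose best products have different values, placing the near-ties with those who can credibly be told of them. This reduces the multidimensional problem to one-dimensional ones.

The paper belongs to the literature on information design in markets. Unit-elastic demand, which keeps a seller indifferent over a range of prices, is central to Roesler and Szentes (2017), Condorelli and Szentes (2020), and Armstrong and Zhou (2022). Our upper bound extends the duopoly argument of the last paper; the main work lies in attaining it. Other models with many firms let each firm disclose information about its own product (Ivanov, 2013), or design the information held by the firms (Bergemann, Brooks, and Morris, 2021; Elliott et al., 2026).

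It is also related to work on multidimensional posterior means, including Dworczak and Kolotilin (2024) and Kleiner et al.\ (2024). Our use of conditional quantiles, to inform the consumer about one variable while revealing nothing about another, is borrowed from Strack and Yang (2024).

Section 2 sets out the model and a family of feasible signals. Section 3 contains the main theorem. Section 4 treats an outside option, the effect of entry, and other equilibria, and Section 5 concludes. Proofs are in the appendix.

\section{Preliminaries}

\subsection{Model}

There are $n\geq2$ firms with zero costs; we write $N=n-1$. A risk-neutral consumer buys one unit from one firm. Her valuations $v_1,\dots,v_n$ are independent draws from a CDF $F$ with density $f$, quantile function $Q$ and finite mean $\mu$. The top of the support is $\bar v\leq\infty$. Let
\[
w=\max_i v_i,\qquad \delta=E[w]-\mu .
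\]

A \emph{signal} is a random variable jointly distributed with $v$. The consumer observes it and forms posterior means $m_i=E[v_i\mid\text{signal}]$. The firms know how the signal is generated but do not see its realization. They set prices $p_i\geq0$ simultaneously, and the consumer buys a product that maximizes $m_i-p_i$. Ties may be broken in any way.

An \emph{equilibrium} is a pure-strategy Nash equilibrium of this pricing game. It is \emph{symmetric} if all prices are equal; the signal itself need not treat the firms alike. We write $q_i$ for the probability that firm $i$ sells, and $\Pi=\sum_ip_iq_i$ for industry profit. In a symmetric equilibrium, $\Pi$ is the common price.

Consider two distributions on $\mathbb R$ with quantile functions $\tau$ and $\gamma$. The first is a \emph{mean-preserving contraction} (MPC) of the second if
\begin{equation}\label{MPC}
\int_0^s\tau(t)\,dt\geq\int_0^s\gamma(t)\,dt\quad\text{for all }s\in[0,1],\text{ with equality at }s=1 .
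\end{equation}
By Strassen (1965), this holds if and only if there are random variables $z$ and $x$ with these respective distributions such that $E[x\mid z]=z$. When the means are equal, it suffices that $\gamma-\tau$ be first nonpositive and then nonnegative. We refer to this as \emph{single crossing}.

When $f$ is log-concave, so are $F$, $1-F$ and $\int_{-\infty}^vF$ (Bagnoli and Bergstrom, 2005). In addition, $f\circ Q$ is concave, since its derivative is $(f'/f)\circ Q$.

\subsection{Posterior Shortfalls}

The signals that we construct identify the best product $i$. What then matters for competition is the \emph{posterior shortfall} $z_j=m_i-m_j$ of each rival $j$.

Given $w$, the true shortfall $w-v_j$ has quantile function and mean
\[
g(w,s)=w-Q\big((1-s)F(w)\big),\qquad r(w)=w-E[v_j\mid v_j<w].
\]
Its overall mean is $\bar r=E[r(w)]=n\delta/N$.

True shortfalls are correlated through $w$, so news about one of them ordinarily moves beliefs about the others. We control this by fixing what the consumer learns about $w$. A \emph{label} $k$ is a function of $w$ that takes finitely many values, with probabilities $\beta_k>0$. Let
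\[
\gamma_k(s)=E[g(w,s)\mid k],\qquad r_k=E[r(w)\mid k],
\]
and let $\Gamma_k$ be the distribution with quantile function $\gamma_k$. Its mean is $r_k$. The next lemma allows us to treat $\Gamma_k$ as the prior of a one-dimensional problem.

\begin{lemma}\label{feasible}
For each $k$, let $T_k$ be an MPC of $\Gamma_k$. There is a signal that reveals the best product $i$ and the label $k$, such that $m_i=E[w\mid k]$ and, given $(i,k)$, the $N$ posterior shortfalls are independent with CDF $T_k$.
\end{lemma}

\section{Characterization of Firm-Optimal Information}

We begin with the limit that undercutting places on profit.

\begin{lemma}\label{bound}
In any equilibrium, for every firm $i$,
\begin{equation}\label{each}
\Pi\leq\delta+p_i\,q_i(1-\ln q_i),
\end{equation}
where $0\ln0=0$. Hence $\Pi\leq p^*$ if either the prices or the market shares are all equal.
\end{lemma}

To deter price cuts, a firm must on average lag far behind the consumer's choice. At equal prices, the average lag across firms is
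\[
P(m)=\max_im_i-\frac1n\sum_im_i .
\]
This is our price function. It is convex, so $E[P(m)]\leq E[P(v)]=\delta$. It bends only where the identity of the best product changes. An optimal signal must therefore reveal that identity, but may pool states that share it.

For the bound to be reached, each firm must also be indifferent over all price cuts up to the one that wins the whole market. This requires the shortfall of a firm that does not sell to have the CDF
\begin{equation}\label{target}
T(z)=\frac{z}{N(p^*-z)},\qquad 0\leq z\leq\bar z=\frac{Np^*}{n}.
\end{equation}
The quantile function and the mean of $T$ are
\[
\tau(s)=p^*\Big(1-\frac1{1+Ns}\Big),\qquad \int_0^1\tau(s)\,ds=p^*\Big(1-\frac{\ln n}N\Big)=\bar r .
\]

Since the firms do not see the label, (\ref{target}) needs to hold only on average. The following definition specializes that of Mensch and Malik (2023).

\begin{defn}
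Given a label, the CDFs $\{T_k\}$ are a \emph{reallocation} of $T$ if $\sum_k\beta_kT_k=T$ and each $T_k$ is an MPC of $\Gamma_k$.
\end{defn}

A reallocation leaves the return to a price cut unchanged. It does change the return to a price increase, because the best firm then has to beat the closest of its rivals. The next lemma shows that a moderate reallocation is harmless.

\begin{lemma}\label{realloc}
If $T$ has a reallocation with $T_k\leq2T$ for all $k$, then some signal supports a symmetric equilibrium at the price $p^*$.
\end{lemma}

The inequality $T_k\leq2T$ is automatic if the label is constant, or takes two equally likely values. These are the only cases we need.

\medskip
\noindent\textbf{Example 1:} Let $n=3$, let $F$ be uniform on $[0,1]$, and take a constant label. Then $\gamma(s)=3s/4$. This is linear, while $\tau$ is concave. Both start at zero and have mean $3/8$, so single crossing holds. Thus $p^*\approx0.83$ is an equilibrium price, against $1/3$ under full information. The consumer values the recommended product at $3/4$, and thinks each rival worse by an independent amount between $0$ and $\bar z\approx0.55$. $\square$
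\medskip

In general, (\ref{MPC}) is a continuum of inequalities. Under log-concavity, it is enough to check that there are sufficiently many near-ties.

\begin{lemma}\label{cross}
Let $f$ be log-concave and $\theta\in(0,1]$. Suppose that
\begin{equation}\label{ties}
E\big[F(w)/f(w)\mid k\big]\leq\theta Np^* .
\end{equation}
Then $\gamma_k(s)-\tau(\theta s)$ starts at zero, and is first nonincreasing and then nondecreasing in $s$. Either phase may be empty.
\end{lemma}

The left side of (\ref{ties}) is the slope of $\gamma_k$ at zero. It is large when the label includes values of $w$ that a rival is unlikely to match.

\medskip
\noindent\textbf{Example 2:} In the logit model, $F(v)=\exp(-e^{-v})$, so that $F(w)/f(w)=e^w$. This has infinite mean. With a constant label, $\gamma$ therefore exceeds $\tau$ near zero, and $T$ is not an MPC of $\Gamma$ for any $n$. The same happens whenever $\bar v=\infty$. $\square$
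\medskip

Reallocation removes this obstacle, because a label that excludes the highest values of $w$ can supply all of the near-ties. We can now state the main result.

\begin{theorem}\label{main}
For every $F$ and $n$, industry profit in a symmetric equilibrium is at most $p^*$. If it equals $p^*$, the consumer almost surely buys her best product, and each firm's shortfall has CDF $T$ conditional on its not selling.

If $f$ is log-concave, some signal attains $p^*$ in each of the following cases:
\begin{enumerate}[(i)]
\item $n=2$;
\item $\bar v-E[w]\leq Np^*/n$;
\item $F(v)=\exp(-e^{-v})$, up to location and scale;
\item $n\geq1000$.
\end{enumerate}
\end{theorem}

Case (i) is due to Armstrong and Zhou (2022) and is included for completeness. In case (ii) a constant label suffices. In cases (iii) and (iv), the label says whether $w$ lies in an interval that has probability $1/2$. Consumers outside the interval receive a band of large shortfalls, and those inside receive the rest of $T$. We position the interval and the band so that the means agree, and then verify (\ref{MPC}) for each label.

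Condition (ii) covers the uniform and triangular distributions, among many others.

\begin{corollary}\label{cor}
If $f$ is concave on its support, or is log-concave and nondecreasing on its support, then the highest profit in a symmetric equilibrium is $p^*$ for every $n\geq2$.
\end{corollary}

\section{Extensions and Discussion}

\subsection{An Outside Option}

Suppose now that valuations are nonnegative, and that the consumer may buy nothing and receive zero. She buys when indifferent. The level of her valuations now matters, so the problem is multidimensional even in duopoly. In case (ii), however, our signal makes the posterior mean of the best product a constant, and so it can still be used.

\begin{proposition}\label{outside}
Let $f$ be log-concave and satisfy condition (ii) of Theorem \ref{main}. Among symmetric equilibria in which the consumer always buys, the highest profit is $\min\{p^*,E[w]\}$. Moreover, some signal has an equilibrium, symmetric or not, in which the firms earn the entire first-best surplus $E[w]$ if and only if
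\[
\mu\leq\frac{1+\ln n}{n}\,E[w].
\]
\end{proposition}

With valuations uniform on $[0,1]$, for instance, full extraction is possible with two or three firms, and impossible with four or more.

\subsection{The Number of Firms}

Return to the main model. Under full information, the price is $1/n$ for the uniform distribution on $[0,1]$ and $n/N$ in the logit model (Perloff and Salop, 1985; Anderson, de Palma, and Thisse, 1992). The firm-optimal price behaves differently. In the uniform case it tends to $1/2$. In the logit case it is $n\ln n/(N-\ln n)$, which is $4.52$ with two firms, $3.35$ with six, and $4.88$ with a hundred.

At the firm optimum, consumer surplus is
\[
E[w]-p^*=\mu-\frac{1+\ln n}{n}\,p^* .
\]
The consumer is thus worse off than if she were given a random product for free. However many firms enter, they capture all of the gain from variety.

\subsection{Unequal and Random Prices}

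Lemma \ref{bound} covers every equilibrium with efficient matching, since market shares are then equal. When both prices and shares differ, applying (\ref{each}) to the firm with the smallest share gives
\[
\Pi\leq\delta+\frac{1+\ln n}n\max_ip_i .
\]
We do not know whether such equilibria can exceed $p^*$ when $n\geq3$.

Some restriction on mixed strategies is needed for the problem to have a solution. Suppose that the consumer learns nothing, and fix any $\pi>0$. It is a mixed equilibrium for each firm's price to exceed $x\geq\pi$ with probability $(\pi/x)^{1/N}$, and each firm then earns $\pi$ (Baye and Morgan, 1999).

\section{Conclusion}

In the cases covered by Theorem \ref{main}, the highest price that information can sustain depends on the distribution of valuations only through the gain from variety. It is reached with efficient matching, by a signal that names the best product and blurs the shortfall of each rival.

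Two questions remain. The first is whether $p^*$ is attained for every log-concave density and every $n$. We have not tried to minimize the threshold in case (iv), and Lemma \ref{realloc} allows finer labels than those we use. The second is how much the firms can gain from unequal prices, or from random prices under a price cap.

\appendix

\section{Proofs of preliminary results}

\begin{proof}[Proof of Lemma \ref{feasible}]
Given the best product $i$ and its value $w$, the other valuations are independent with CDF $F(\cdot)/F(w)$. So the variables $s_j=1-F(v_j)/F(w)$, $j\neq i$, are independent and uniform on $[0,1]$ whatever $w$ is, and $w-v_j=g(w,s_j)$. By symmetry, $w$ is independent of $i$. Hence
\[
E[w-v_j\mid i,k,(s_l)_{l\neq i}]=\gamma_k(s_j).
\]
By Strassen's theorem, there is a kernel that generates from $s_j$ a variable $z_j$ with CDF $T_k$ and $E[\gamma_k(s_j)\mid z_j]=z_j$. Apply it independently to each $j$, and report $(i,k,(z_j)_{j\neq i})$. Given $(i,k)$, the pairs $(s_j,z_j)$ are independent of each other and of $w$. Thus $m_i=E[w\mid k]$ and $m_i-m_j=z_j$.
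\end{proof}

\begin{proof}[Proof of Lemma \ref{bound}]
Let $z_i=\max_j(m_j-p_j)-(m_i-p_i)\geq0$. If firm $i$ cuts its price by $x\in(0,p_i)$, it sells whenever $z_i<x$. Equilibrium therefore requires
\begin{equation}\label{cut}
\Pr(z_i<x)\leq\frac{p_iq_i}{p_i-x}.
\end{equation}
It follows that
\[
E[z_i]\geq\int_0^{p_i(1-q_i)}\Big(1-\frac{p_iq_i}{p_i-x}\Big)dx=p_i-p_iq_i(1-\ln q_i).
\]
Let $m_*$ be the posterior mean of the product that is bought. Then $E[z_i]=E[m_*]-\Pi-\mu+p_i$. By Jensen's inequality,
\begin{equation}\label{jensen}
E[m_*]-\mu\leq E[P(m)]\leq E[P(v)]=\delta .
\end{equation}
Together these give (\ref{each}).

If prices are equal, choose $i$ with the smallest share. If shares are equal, choose $i$ with the lowest price. In either case $p_i\leq\Pi$ and $q_i\leq1/n$. Since $q(1-\ln q)$ is strictly increasing on $[0,1]$, we get $\Pi\leq\delta+\Pi(1+\ln n)/n$, which is $\Pi\leq p^*$.
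\end{proof}

\begin{proof}[Proof of Lemma \ref{realloc}]
Use the signal of Lemma \ref{feasible}. Because $\sum_k\beta_kT_k=T$, each $T_k$ is atomless and supported in $[0,\bar z]$. So ties have probability zero, and each firm earns $p^*/n$ at the common price $p^*$.

A price cut of $x\leq\bar z$ yields $(p^*-x)(1+NT(x))/n=p^*/n$. A larger cut yields less, since demand is already $1$.

A price increase of $x$ yields demand $\frac1n\sum_k\beta_k(1-T_k(x))^N$, which is zero if $x\geq\bar z$. Otherwise let $a=NT(x)=x/(p^*-x)$. The numbers $NT_k(x)$ lie in $[0,2a]$ and average to $a$. By convexity and the inequality $e^{2a}\geq1+2a$,
\[
\sum_k\beta_k(1-T_k(x))^N\leq\sum_k\beta_ke^{-NT_k(x)}\leq\frac{1+e^{-2a}}2\leq\frac{1+a}{1+2a}=\frac{p^*}{p^*+x}.
\]
So the deviation earns at most $p^*/n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cross}]
Let $W=F(w)$ and $I=f\circ Q$. The function $I$ is positive and concave on $(0,1)$, so $I(xy)\geq xI(y)$ for $x,y\in(0,1)$. Hence
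\[
\frac{\partial g(w,s)}{\partial s}=\frac{W}{I((1-s)W)}\leq\min\Big\{\frac1{I(1-s)},\ \frac{F(w)}{(1-s)f(w)}\Big\}.
\]
The first bound allows us to differentiate under the expectation for $s\in(0,1)$. The second, with (\ref{ties}), gives $\gamma_k'(s)\leq\theta Np^*/(1-s)$. Also $\gamma_k(0+)=0$, by dominated convergence.

By the Cauchy--Schwarz inequality,
\[
\frac1{\gamma_k'(s)}=\min\Big\{E\Big[a(W)^2\,\frac{I((1-s)W)}W\ \Big|\ k\Big]:\ E[a(W)\mid k]=1\Big\}.
\]
This is a minimum of concave functions of $s$, and so is concave. Therefore
\[
\frac1{\gamma_k'(s)}-\frac1{\theta\tau'(\theta s)}=\frac1{\gamma_k'(s)}-\frac{(1+N\theta s)^2}{\theta Np^*}
\]
is concave, with a nonnegative limit at zero. It is thus nonnegative on an initial interval and negative afterward. The derivative of $\gamma_k(s)-\tau(\theta s)$ has the opposite sign.
\end{proof}

\section{Proof of Theorem \ref{main}}

The upper bound is Lemma \ref{bound}. If a symmetric equilibrium attains it, the proof of that lemma shows that the smallest share is $1/n$. So all shares are $1/n$, and (\ref{each}) is an equality for every firm. Equality in (\ref{jensen}) means that the consumer buys her best product almost surely. Equality in (\ref{cut}) for almost every $x\in(0,\bar z)$ gives $\Pr(z_i<x)=(1+NT(x))/n$, as claimed.

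We turn to attainment.

\subsection{Cases (i) and (ii)}

If $n=2$, then $v_1-v_2$ has a symmetric log-concave density. So $|v_1-v_2|$ is independent of which product is best, and has a nonincreasing density on $[0,\infty)$. Its quantile function is convex, starts at zero, and has mean $\bar r$. As $\tau$ is concave, single crossing holds. Reveal the best product, and garble $|v_1-v_2|$ so that its posterior mean has CDF $T$. The verification in the proof of Lemma \ref{realloc} then applies.

In case (ii), take a constant label. Integrating over the support,
\[
E[F(w)/f(w)]=n\int F(v)^n\,dv=n(\bar v-E[w])\leq Np^* .
\]
Lemma \ref{cross} with $\theta=1$ gives single crossing. Both means are $\bar r$, so $T$ is an MPC of $\Gamma$, and Lemma \ref{realloc} applies.

\subsection{Labels for cases (iii) and (iv)}

The variable $Z=F(w)^n$ is uniform on $[0,1]$, and $\lambda=-\ln Z$ is standard exponential. For $b\in[0,1/2]$, let the label be $A$ if $b\leq Z\leq b+1/2$, and $B$ otherwise. By log-concavity, $F/f$ and $r(w)=\int_{-\infty}^wF/F(w)$ are nondecreasing. So $E[F(w)/f(w)\mid A]$ and $r_A$ are nondecreasing in $b$. Moreover, $r_A$ is continuous in $b$, and $r_A\leq\bar r$ at $b=0$.

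For $\alpha\in[0,1/2]$, let $T_B$ be the distribution of $\tau(s)$ when $s$ is uniform on $[\alpha,\alpha+1/2]$. Let $T_A$ be its distribution when $s$ is uniform on the rest of $[0,1]$. Write $\tau_A$ and $\tau_B$ for the quantile functions. Then $T=(T_A+T_B)/2$ and $\bar r=(r_A+r_B)/2$, so if the means agree for one label, they agree for both. By Lemma \ref{realloc}, it is enough to choose $b$ and $\alpha$ so that each $T_k$ is an MPC of $\Gamma_k$.

\subsection{Case (iii)}

By cases (i) and (iv), we may assume $3\leq n\leq999$. With the standard location and scale,
\[
\delta=\ln n,\qquad w=\ln(n/\lambda),\qquad F(w)/f(w)=n/\lambda .
\]
Given $w$, a rival's valuation is distributed as $-\ln(\lambda/n+t)$, where $t$ is standard exponential.

Take $\alpha=1/2$. Then $\tau_A(s)=\tau(s/2)$, and $T_A$ has mean $\bar r-u_n$, where
\[
u_n=\frac{p^*}N\ln\frac{(n+1)^2}{4n}.
\]

\emph{Step 1: at $b=0$, $r_A<\bar r-u_n$.} Given $A$, the variable $\lambda-\ln2$ is standard exponential. Hence
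\[
\bar r-r_A=E\Big[\ln\frac{1+nt/\lambda}{1+nt/(\lambda+\ln2)}\Big],
\]
which is increasing in $n$. Let $h(x)=e^x\int_x^\infty e^{-y}y^{-1}dy$. At $n=3$, the expression equals $\frac32[\ln3-h(\frac13\ln2)+h(\ln2)]>0.69$. On the other hand, $u_n<0.53$. For $n\leq13$ this is by evaluation, and for $n\geq14$ we have $u_n\leq1.36\ln n\,\ln(n/3)/N<0.43$.

\emph{Step 2: a value of $b$ with $r_A\geq\bar r-u_n$.} Write $r(w)=w-\mu+\varepsilon(\lambda)$, where $\varepsilon(\lambda)=\mu+E_t[\ln(\lambda/n+t)]$. The function $\varepsilon$ is concave, vanishes at zero, and has mean $\bar r-\delta=(\ln n)/N$. Let
\[
\nu=E[\lambda\mid A],\qquad\eta=E[w]-E[w\mid A],
\]
and suppose that $\nu\leq1$. Given $A$, the variable $\lambda$ has an increasing hazard rate, so it is distributed as a nonnegative, increasing, concave function of $t$. By single crossing it is an MPC of $\nu t$. Thus $E[\varepsilon(\lambda)\mid A]\geq E[\varepsilon(\nu t)]\geq\nu(\ln n)/N$, and
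\[
r_A\geq\bar r-\eta-(1-\nu)\frac{\ln n}N .
\]
We therefore have (\ref{ties}) for $A$ with $\theta=1/2$, as well as $r_A\geq\bar r-u_n$, provided that
\[
2E[1/\lambda\mid A]\leq\bar z\qquad\text{and}\qquad\eta\leq R_n,\quad\text{where }R_n=u_n-(1-\nu)\frac{\ln n}N .
\]

Let $\lambda_1=-\ln(b+\frac12)$, $\lambda_2=-\ln b$ and $J=\int_{\lambda_1}^{\lambda_2}e^{-y}y^{-1}dy$. Then $2E[1/\lambda\mid A]=4J$. With $\mu$ equal to Euler's constant,
\begin{align*}
\nu&=(2b+1)(1+\lambda_1)-2b(1+\lambda_2),\\
\eta&=\mu+(2b+1)\ln\lambda_1-2b\ln\lambda_2+2J .
\end{align*}
The following choices satisfy both inequalities, and have $\nu<1$.
\begin{center}
\begin{tabular}{c|c|cc|c|cc}
$n$ & $b$ & $4J\leq$ & $\bar z\geq$ & $\nu\geq$ & $\eta\leq$ & $R_n\geq$\\\hline
3--5 & 0.15 & 2.390 & 2.43 & 0.99 & 0.485 & 0.490\\
6--13 & 0.20 & 2.785 & 2.79 & 0.85 & 0.336 & 0.358\\
14--32 & 0.25 & 3.280 & 3.31 & 0.73 & 0.182 & 0.185\\
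33--999 & 0.30 & 3.910 & 3.92 & 0.63 & 0.020 & 0.035
\end{tabular}
\end{center}
Since $\bar z=(1/\ln n-1/N)^{-1}$ increases in $n$, it is evaluated at the left end of each range. In the first two rows, $R_n$ is evaluated at each $n$. In the last two we use
\[
R_n\geq\frac{\ln n}n\Big(\ln\frac n4-1+\nu\Big).
\]
This bound is log-concave in $\ln n$, so it is smallest at an end of the range.

\emph{Step 3: the MPC constraints.} By Steps 1 and 2, we can lower $b$ from its tabulated value until $r_A=\bar r-u_n$. Condition (\ref{ties}) is preserved. By Lemma \ref{cross}, $T_A$ is then an MPC of $\Gamma_A$.

For label $B$, note that $f\leq1/e$ and $E[F(w)\mid B]\geq E[Z^{1/3}\mid Z\leq\frac12]>\frac12$. So $\gamma_B'>e/2>1.3$. Also, $\bar z\leq2.22\ln n$ and $\ln n\leq(n+2)/4$, so that
\[
\tau_B'\leq\tfrac12\tau'(\tfrac12)=\frac{2n\bar z}{(n+1)^2}\leq\frac{2\bar z}{n+2}\leq1.11 .
\]
Thus $\gamma_B-\tau_B$ is increasing, and single crossing holds.

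\subsection{Case (iv)}

Let $\Lambda(y)=Q(1-e^{-y})$. It is increasing, and it is concave because $F$ has an increasing hazard rate. We have $w=\Lambda(Y)$, where $Y$ is the maximum of $n$ independent standard exponentials. The mean of $Y$ is the harmonic number $H_n\leq\ln n+0.58$. Jensen's inequality gives
\begin{equation}\label{means}
\mu\leq\Lambda(1),\qquad E[w]\leq\Lambda(H_n).
\end{equation}
Since $e^{-Y}=1-e^{-\lambda/n}$,
\begin{equation}\label{Ybound}
Y\geq\ln\frac n\lambda,\qquad\frac{F(w)}{f(w)}=\frac{\Lambda'(Y)}{e^{\lambda/n}-1}\leq\frac{n\Lambda'(Y)}\lambda .
\end{equation}

\emph{Step 1: choice of $b$.} First take $b=1/e$, and let $\sigma=\Lambda'(\ln n)$. On $A$ we have $0.14\leq\lambda\leq1$, and hence $Y\geq\ln n$. Using (\ref{Ybound}) and $e^{-y}\leq1-y+y^2/2$,
\[
E[F(w)/f(w)\mid A]\leq2n\sigma\int_{0.14}^1\frac{e^{-y}}y\,dy\leq2.72\,n\sigma .
\]
Next, $\int_0^{\ln n}(1-e^{-y})^ndy\leq\int_1^\infty e^{-x}x^{-1}dx\leq1/e$. Therefore
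\[
\delta=\int_0^\infty\Lambda'(y)\big[(1-e^{-y})-(1-e^{-y})^n\big]dy\geq\sigma\Big(\ln n-1-\frac1e\Big)\geq5.5\,\sigma .
\]
So $E[F(w)/f(w)\mid A]\leq n\delta/2\leq Np^*/2$. This is (\ref{ties}) with $\theta=1/2$.

The function $-\ln(-\ln Z)$ is convex on $[1/e,1)$. By (\ref{Ybound}) and Jensen's inequality,
\[
E[Y\mid A]\geq\ln n-\ln\big(-\ln(\tfrac1e+\tfrac14)\big)\geq\ln n+0.7\geq E[Y].
\]
Let $L$ be the affine function that agrees with $\Lambda$ at the ends of the interval of values of $Y$ in $A$. Then $\Lambda-L$ is nonnegative on this interval and nonpositive off it. So $E[(\Lambda-L)(Y)\mid A]\geq E[(\Lambda-L)(Y)]$. As $L$ is increasing, $E[L(Y)\mid A]\geq E[L(Y)]$ as well. Hence $E[w\mid A]\geq E[w]$. Since $r(w)\geq w-\mu$, we obtain $r_A\geq\delta$.

If $r_A>\bar r$, lower $b$ until $r_A=\bar r$, which preserves (\ref{ties}). As $\bar r-\delta=\delta/N$, we now have
\begin{equation}\label{range}
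\delta\leq r_A\leq\bar r\leq r_B\leq\bar r+\delta/N<p^* .
\end{equation}

\emph{Step 2: choice of $\alpha$.} The mean of $T_B$ is
\[
p^*-\frac{2p^*}N\ln\Big(1+\frac N{2(1+N\alpha)}\Big).
\]
It equals $\bar r$ when $1+N\alpha=(\sqrt n+1)/2$. It exceeds $\bar r+(p^*/N)\ln(n/4)$ when $\alpha=1/2$. By (\ref{range}), some $\alpha$ between these two makes it equal to $r_B$. With this choice, for all $s$,
\begin{equation}\label{targets}
\tau_B(s)\geq p^*\Big(1-\frac2{\sqrt n+1}\Big),\qquad\tau_A(s)\geq\tau(s/2).
\end{equation}

\emph{Step 3: a bound on $\gamma_k$.} Let $s_1=1/25$. We claim that for both labels,
\begin{equation}\label{low}
\gamma_k(s_1)\leq p^*\Big(1-\frac{1.9}{\ln n}\Big).
\end{equation}
Consider the difference
\[
r(w)-g(w,s_1)=Q\big(0.96F(w)\big)-E[v_j\mid v_j<w].
\]
The first inequality in (\ref{means}) says that the mean of a log-concave distribution is at most its $(1-1/e)$-quantile. Applied to $F$ truncated at $w$, it shows that the difference is always nonnegative. When $F(w)\geq0.99$, the difference is at least $\Lambda(\ln20)-\mu$. By concavity and (\ref{means}),
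\[
\Lambda(\ln20)-\mu\geq\frac{\ln20-1}{H_n-1}\,\delta\geq\frac{1.99\,\delta}{\ln n}.
\]
Given either label, $F(w)<0.99$ has probability at most $2(0.99)^n<10^{-4}$. As $\delta\geq0.99p^*$, it follows that $r_k-\gamma_k(s_1)\geq1.9p^*/\ln n$. Now (\ref{low}) follows from (\ref{range}).

\emph{Step 4: the MPC constraints.} For $n\geq1000$,
\begin{equation}\label{numbers}
\frac{1.9}{\ln n}\geq\max\Big\{\frac2{\sqrt n+1},\ \frac1{1+N/50},\ \frac{25(1+\ln n)}n\Big\}.
\end{equation}
Indeed, this holds at $n=1000$, and each term on the right remains decreasing after multiplication by $\ln n$.

By (\ref{targets}), (\ref{low}) and the first term in (\ref{numbers}), $\gamma_B\leq\tau_B$ on $[0,s_1]$. By the second term, $\gamma_A(s_1)\leq\tau(s_1/2)$. Lemma \ref{cross} then gives $\gamma_A(s)\leq\tau(s/2)\leq\tau_A(s)$ on $[0,s_1]$. So (\ref{MPC}) holds for $s\leq s_1$.

Finally, $r_k\geq\delta=p^*(1-(1+\ln n)/n)$. By (\ref{low}) and the third term in (\ref{numbers}),
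\[
\int_{s_1}^1\gamma_k\geq r_k-s_1\gamma_k(s_1)\geq(1-s_1)p^* .
\]
As $\gamma_k$ is increasing, $\int_s^1\gamma_k\geq(1-s)p^*\geq\int_s^1\tau_k$ for all $s\geq s_1$. The means agree, so this is (\ref{MPC}) for $s\geq s_1$. The proof of the theorem is complete. \qed

\subsection{Proof of Corollary \ref{cor}}

The density is log-concave in both cases, so it suffices to verify (ii) for $n\geq3$.

First, $\sqrt{1-F}$ is concave on the support. If $f$ is nondecreasing, this holds because $1-F$ is concave. If $f$ is concave, we need $-2f'(1-F)\leq f^2$. Where $f'<0$, this follows because $f$ lies below its tangent, and elsewhere it is trivial.

Hence $\bar v<\infty$ and $\bar v-v_j=\psi(\xi_j)$, where $\xi_j=\sqrt{1-F(v_j)}$ and $\psi$ is increasing and convex with $\psi(0)=0$. The density of $\xi_j$ is $2\xi$. The density of $\min_j\xi_j$ relative to it is $n(1-\xi^2)^N$, which is decreasing, while $\psi(\xi)/\xi$ is nondecreasing. Chebyshev's integral inequality, for the measure $\xi^2d\xi$, gives
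\[
\frac{\bar v-E[w]}{\bar v-\mu}\leq\frac{E[\min_j\xi_j]}{E[\xi_1]}=\prod_{l=2}^n\frac{2l}{2l+1}.
\]
Condition (ii) says that the left side is at most $N/(2N-\ln n)$. For $n=3,4,5,6$, the product is at most $0.686$, $0.610$, $0.555$, $0.512$, while this threshold is at least $0.689$, $0.650$, $0.625$, $0.609$. For $n\geq7$, the product is below $1/2$ and the threshold is above it. \qed

\section{Proofs from Section 4}

\begin{proof}[Proof of Proposition \ref{outside}]
If the consumer always buys, a firm that undercuts her choice also beats her outside option. So Lemma \ref{bound} still applies. Since her surplus is nonnegative, profit in a symmetric equilibrium of this kind is at most $\min\{p^*,E[w]\}$.

Now use the signal from case (ii). The posterior mean of the best product is always $E[w]$. If $p^*\leq E[w]$, the consumer buys at the price $p^*$. The outside option can only reduce a deviator's demand, so $p^*$ remains an equilibrium price.

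If instead $p=E[w]<p^*$, let all firms charge $p$. A firm that raises its price sells nothing. A firm that cuts its price by $x<p$ has demand at most
\[
\frac{p^*}{n(p^*-x)}\leq\frac p{n(p-x)},
\]
and so earns at most $p/n$. Thus $p$ is an equilibrium price.

It follows that full extraction is possible if $E[w]\leq p^*$. Conversely, in an equilibrium with $\Pi=E[w]$, the consumer almost surely buys her best product. Market shares are then equal, and Lemma \ref{bound} gives $E[w]\leq p^*$. By (\ref{pstar}), this is the inequality in the proposition.
\end{proof}

\end{document}
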